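\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathrm{Pr}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Huppert's problem for conjugacy classes]{Commuting with Sylow subgroups and Huppert's $\rho$-$\sigma$ problem for conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\rho(G)$ be the set of primes dividing the size of some conjugacy class, and let $\sigma(G)$ be the largest number of primes dividing the size of a single class.

\noindent We prove that $|\rho(G)|\le 3\sigma(G)$ for every finite group $G$ (Theorem \ref{main}). By examples of Casolo and Dolfi the constant $3$ cannot be lowered, so this determines the best constant in Huppert's $\rho$-$\sigma$ problem for conjugacy classes.
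\end{abstract}
\maketitle

\section{Introduction}
If $x$ is an element of a finite group $G$, let $\omega(x)$ be the number of distinct primes dividing the class size $|x^G|$. Put
\[ \rho(G)=\{p \mid p \text{ is a prime dividing } |x^G| \text{ for some } x\in G\},\qquad \sigma(G)=\max_{x\in G}\omega(x).\]
It is well known that $\rho(G)$ is the set of prime divisors of $|G:Z(G)|$. Huppert's $\rho$-$\sigma$ problem for conjugacy classes asks how large $|\rho(G)|$ can be in comparison with $\sigma(G)$ (see \cite{huppert} and the survey \cite{camina}).

Huppert originally asked whether $|\rho(G)|\le2\sigma(G)$ for soluble groups. Casolo \cite{casolo} proved this inequality for a class of groups that includes the perfect ones. However, Casolo and Dolfi \cite{CD96} found metabelian groups for which $|\rho(G)|/\sigma(G)$ is arbitrarily close to $3$, and showed that $3$ is the right constant for metanilpotent groups. This left the question whether $|\rho(G)|\le3\sigma(G)$ always holds. Zhang \cite{zhang} obtained $|\rho(G)|\le4\sigma(G)$ for soluble groups. For arbitrary finite groups a quadratic bound is due to Moret\'o \cite{moreto}, and the bound $|\rho(G)|\le7\sigma(G)$ to Casolo and Dolfi \cite{CD07}. As far as we know, no constant smaller than $4$ was available even in the soluble case.

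In this paper we answer the question.

\begin{theorem}\label{main}
Let $G$ be a finite group. Then $|\rho(G)|\le3\sigma(G)$.
\end{theorem}

The classification of finite simple groups enters through Lemma \ref{simple}, and it is not needed when $G$ is soluble. The theorem carries over to profinite groups, where indices are understood as supernatural numbers.

\begin{corollary}\label{profinite}
Let $G$ be a profinite group in which each index $|G:C_G(x)|$ is divisible by at most $s$ primes. Then $|G:Z(G)|$ is divisible by at most $3s$ primes.
\end{corollary}

Our approach bears some resemblance to the work of Detomi, Morigi and Shumyatsky \cite{DMS} on the commuting probability of Sylow subgroups. They follow that probability along a normal series, use the fact that each factor where commutation fails removes a definite proportion of it, and treat what remains by coprime action. We consider the probability that a random element $x$ commutes with some Sylow $q$-subgroup, which is the probability that $q$ does not divide $|x^G|$.

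If a Sylow $q$-subgroup $Q$ satisfies $N_G(Q)\ne C_G(Q)$, this probability is at most $1/2$, an observation that we take from \cite{casolo}. For the other primes, descending a chief series gives an alternative (Lemma \ref{descent}). Either a definite proportion of the elements stop commuting with a Sylow $q$-subgroup, or the fixed points of $x$ on every chief factor are centralized by $Q$. We show that, up to a small controlled loss, the primes for which a given $x$ has the latter property all divide one class size. The constant $3$ comes from counting the class of $x$ twice and this second class once.

The next section contains the probabilistic estimates and some facts about the elements that they single out. Section \ref{linear} deals with orbits of linear groups. Theorem \ref{main} and its corollary are proved in the last section.

\section{General facts on commuting with Sylow subgroups}

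In this section $G$ is a finite group, and random elements are chosen uniformly. We begin with a version for cosets of the count used in \cite{casolo}.

\begin{lemma}\label{count}
Let $N$ be a normal subgroup of $G$ containing a Sylow $p$-subgroup $P$ of $G$, and let $h\in G$. For a random $x\in hN$, the probability that $p$ does not divide $|x^G|$ is at most $|N_N(P):C_N(P)|^{-1}$.
\end{lemma}
\begin{proof}
There are $|N:N_N(P)|$ Sylow $p$-subgroups in $G$, and each of them is centralized by at most $|C_N(P)|$ elements of $hN$.
\end{proof}

We call $q$ a \emph{Burnside prime} for $G$ if $N_G(Q)=C_G(Q)$ for a Sylow $q$-subgroup $Q$. By Burnside's theorem, this means that $Q$ is abelian and has a normal complement. The property passes to subgroups and quotients. If it holds, then $L=[G,Q]$ is a normal $q'$-subgroup, $L=[L,Q]$, and $LQ$ is normal in $G$. In particular, all Sylow $q$-subgroups are conjugate under $L$.

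Let $q$ be a Burnside prime and $Q$ a Sylow $q$-subgroup. We say that the pair $(x,Q)$ is \emph{rigid} if $x$ is a $q'$-element of $C_G(Q)$ and
\[ C_X(x)\le C_X(Q)\quad\text{for every chief factor $X$ of $G$.}\]
By the Jordan--H\"older theorem it is enough to check this on one chief series. When $X$ is an abelian $q'$-group, the condition says that $x$ acts on $[X,Q]$ without nontrivial fixed points.

\begin{lemma}\label{descent}
Let $N$ be a normal $q'$-subgroup of $G$ with $G/N$ abelian, and let $hN$ be a $q'$-element of $G/N$. Choose $x\in hN$ at random. Let $E$ be the event that $x$ centralizes exactly one Sylow $q$-subgroup $Q$ and that $(x,Q)$ is rigid. Then
\[ 2\,\pr\big(q \text{ divides } |x^G|\big)+\pr(E)\ge1.\]
\end{lemma}
\begin{proof}
Note that $q$ is a Burnside prime. Take a chief series $G=U_0>\dots>U_l=1$ through $N$, and let $n_i$ be the number of Sylow $q$-subgroups of $G/U_i$ centralized by $xU_i$. We have $n_i=1$ whenever $U_i\ge N$.

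Suppose that $U_{i-1}\le N$, and fix a value of $xU_{i-1}$ for which $n_{i-1}=1$. We work in $G/U_i$, where $x$ ranges uniformly over a coset of $X=U_{i-1}/U_i$. The Sylow subgroups that $x$ can centralize are those lying over the Sylow subgroup centralized by $xU_{i-1}$. If $Q$ is one of them, their number is $|X:C_X(Q)|$. By the Frattini argument each of them is normalized, hence centralized, by some element of the coset, and so it is centralized by exactly $|C_X(Q)|$ elements of the coset. Thus the conditional mean of $n_i$ is $1$. It follows that $n_i=0$ is at least as likely as $n_i\ge2$.

Consequently, with probability at least $\frac12\pr(n_i\ne1\text{ for some }i)$, the first $n_i$ different from $1$ is zero. In that case $q$ divides the class size of $xU_i$, and therefore it divides $|x^G|$.

It remains to see that $E$ holds if $n_i=1$ for all $i$. Let $Q$ be the unique Sylow $q$-subgroup centralized by $x$, and let $X=U_{i-1}/U_i$ lie below $N$. If $u\in C_X(x)$, then $x$ centralizes $(QU_i/U_i)^u$. As $n_i=1$, the element $u$ normalizes $QU_i/U_i$ and so centralizes it. The factors above $N$ are central. Hence $(x,Q)$ is rigid.
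\end{proof}

The next proof uses Rowley's theorem \cite{rowley} that every automorphism of a nonabelian finite simple group has a nontrivial fixed point. It also uses the following description of the automorphisms of groups of Lie type \cite[Theorems 2.5.1 and 2.5.4]{GLS}. Let $S=O^{p'}(\mathbf G^\phi)$ be simple, where $\mathbf G$ is a simple algebraic group of adjoint type in characteristic $p$ and $\phi$ is a Steinberg endomorphism. The bijective endomorphisms of $\mathbf G$ generate a group $\Gamma$, which has a homomorphism $\deg\colon\Gamma\to\Z$ with the following properties. The kernel consists of the algebraic automorphisms, and the inner ones form a subgroup of index dividing $6$ in it. The elements of positive degree are Steinberg endomorphisms. Finally, restriction to $S$ identifies $C_\Gamma(\phi)/\langle\phi\rangle$ with $\aut(S)$.

\begin{lemma}\label{simple}
If $(x,Q)$ is rigid and $q\ne3$, then $[G,Q]$ is soluble.
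\end{lemma}
\begin{proof}
If $q=2$, then $G$ is soluble by \cite{FT}. So let $q\ge5$. It is enough to prove that $Q$ centralizes every nonabelian chief factor $X$, for then the normal closure of $Q$ does the same and is soluble.

Suppose that $S$ is a simple factor of $X$ which is not centralized by $Q$. Note that $q$ does not divide $|S|$. Let $m$ be the length of the $\langle x\rangle$-orbit of $S$, and let $c$ be the automorphism of $S$ induced by $x^m$. For every $s\in C_S(c)$ the product $ss^x\cdots s^{x^{m-1}}$ lies in $C_X(x)$, so it is fixed by $Q$. Since $C_S(c)\ne1$, the group $Q$ preserves the orbit of $S$. There it commutes with a cycle of length prime to $q$, so it normalizes $S$. Therefore $Q$ centralizes $C_S(c)$. We have found an automorphism $y$ of $S$ of order $q$ which commutes with the $q'$-automorphism $c$ and centralizes $C_S(c)$.

As $y$ has order coprime to $|S|$, the classification shows that $S=O^{p'}(\mathbf G^\phi)$ as above. Moreover, $\mathbf G^\phi$ is a $q'$-group and $|\mathbf G^\phi:S|<q$. Indeed, this index is at most $4$ unless $S$ is linear or unitary of some dimension $d$. In the latter case it is at most $d$, and every prime up to $d$ divides $|S|$.

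Let $A$ and $A_1$ be the inverse images in $C_\Gamma(\phi)$ of $\langle c,y\rangle$ and $\langle c\rangle$. Commutators in $A$ have degree zero and lie in $\langle\phi\rangle$, so $A$ is abelian. The elements of degree zero in $A$ form a $q'$-group which embeds in $\langle c,y\rangle$. Hence they form a cyclic subgroup $\langle\alpha\rangle$ of $A_1$. It follows that
\[ A=\langle\alpha\rangle\times\langle\tau\rangle,\qquad A_1=\langle\alpha\rangle\times\langle\tau^q\rangle\]
for some Steinberg endomorphism $\tau$.

Let $\mathbf K$ be the identity component of $C_{\mathbf G}(\alpha)$. It is $A$-invariant. It is also nontrivial, because a connected algebraic group having an algebraic automorphism with finitely many fixed points is soluble \cite[10.12]{steinberg}. The group $Y=\mathbf K^{\tau^q}$ is fixed pointwise by $A_1$, so it lies in $\mathbf G^\phi$ and is centralized by $c$. Now $y$ centralizes $Y\cap S$, and it centralizes $Y/(Y\cap S)$, whose order is less than $q$. By coprime action $y$ centralizes $Y$. Thus
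\begin{equation}\label{same} \mathbf K^{\tau^q}=\mathbf K^\tau. \end{equation}

Some power $\tau^j$ is a Frobenius map over a field with $\kappa^j$ elements, where $\kappa\ge\sqrt2$. Let $\mathbf T$ be a $\tau$-stable maximal torus of $\mathbf K$. The eigenvalues $\lambda$ of $\tau$ on its character group have absolute value $\kappa$, and $|\mathbf T^{\tau^i}|=\prod_\lambda|\lambda^i-1|$. Since $\kappa^q-1>\kappa+1$, equality \eqref{same} forces $\mathbf T=1$. So $\mathbf K$ is a connected unipotent group. But then $|\mathbf K^{\tau^i}|=\kappa^{i\dim\mathbf K}$ by the Lefschetz fixed point formula (see \cite[\S11]{DL} for the Suzuki and Ree cases). This contradicts \eqref{same}.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $(x,Q)$ is rigid and $[G,Q]$ is soluble.
\begin{enumerate}
\item If $Y$ is an abelian $q'$-section of $G$ invariant under $Q\langle x\rangle$, then $x$ has no nontrivial fixed points on $[Y,Q]$.
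\item If a subgroup $H$ of $G$ contains $x$ and some Sylow $q$-subgroup of $G$, then $H$ contains $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normal closure of $Q$ is soluble, so it centralizes the nonabelian chief factors. The chief factors of $q$-power order are central. If $X$ is any other chief factor, the map $u\mapsto[u,x]$ is bijective on $[X,Q]$, and hence on all invariant sections of $[X,Q]$. The group $[Y,Q]$ has a series whose factors are such sections, and (1) follows.

We prove (2) by induction on $|G|$. Let $U$ be a minimal normal subgroup. By induction $Q\le HU$. If $U$ is a $q$-group, then $U\le H$ and we are done. Otherwise $U$ is a $q'$-group. Put $D=H\cap U$. Since $UQ=U(H\cap UQ)$, we have $H\cap UQ=DQ^u$ for some $u\in U$. If $Q$ centralizes $U$, there is nothing more to prove. So we may assume that $U$ is abelian and $u\in[U,Q]$.

The subgroup $D$ is normalized by $Q$ and by $x$. As $x$ normalizes $DQ^u$, the Sylow subgroups $(Q^u)^x=Q^{u^x}$ and $Q^u$ are conjugate under $D$. Hence
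\[ [u,x]\in[U,Q]\cap DC_U(Q)=[D,Q].\]
The map $v\mapsto[v,x]$ is bijective on both $[U,Q]$ and $[D,Q]$, so $u\in D$. Thus $Q\le H$.
\end{proof}

\section{Orbits of linear groups}\label{linear}

Recall that in a primitive subgroup of $\GL(W)$, where $W$ is a finite vector space over $\F_p$, every abelian normal subgroup is cyclic and spans a field of endomorphisms of $W$. We will need the theorem of P\'alfy and Wolf \cite[Theorem 3.5]{MW}: a soluble group acting faithfully and completely reducibly on a finite vector space $Y\ne0$ has order less than $|Y|^{9/4}/2.88$. The same bound then holds when $Y$ is a direct sum of spaces in different characteristics.

\begin{lemma}\label{primitive}
Let $H\le\GL(W)$ be primitive, let $q\ne p$ be a Burnside prime for $H$, and let $Q$ be a Sylow $q$-subgroup. Suppose that $L=[H,Q]$ is soluble and nonabelian. Then the Fitting subgroup of $L$ is a nonabelian $p'$-group.

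Suppose further that $q\ge11$, or that $q=7$ and $H$ has abelian Sylow $2$-subgroups. Let $\theta$ be the proportion of nonzero vectors of $W$ fixed by some Sylow $q$-subgroup. Then $\theta\le q^{-2}$ if $q\ne17$, and $\theta\le0.26$ if $q=17$.
\end{lemma}
\begin{proof}
Let $F=F(L)$ and $U=Z(F)$. As $H$ is irreducible, $F$ is a $p'$-group. Every abelian characteristic subgroup of $F$ is cyclic and normal in $H$, so it is centralized by $L\le H'$. In particular $U$ is central in $L$. Since $C_L(F)\le F$ and $L$ is nonabelian, $F$ is nonabelian.

By P.~Hall's theorem \cite[Theorem 5.4.9]{gorenstein}, each nonabelian Sylow subgroup $P$ of $F$ is a central product of an extraspecial group and the cyclic group $Z(P)$. (In the other cases of that theorem $\Phi(P)$ is cyclic and noncentral.) So commutation induces a nondegenerate alternating form on $\bar P=P/Z(P)$, and $|F:U|=e^2$ for an integer $e>1$. Let $K$ be the field spanned by $U$. Every prime divisor of $e$ divides $|K|-1$, and $|W|\ge|K|^e$.

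In a soluble group, the Fitting subgroup is the intersection of the centralizers of the chief factors lying in it. Thus $L/F$ acts faithfully on the direct sum of the chief factors of $L$ in $F/U$, and $|L:F|<e^{9/2}/2.88$.

If $Q$ centralized $F/U$, then so would $L$. This would give $L=F$ and $L=[L,Q]\le U$, which is not the case. So some $y\in Q$ induces an automorphism of order $q$ on $\bar P$, where $P$ is the Sylow $r$-subgroup of $F$ for some prime $r$. If $y$ does not centralize $P'$, then $r\equiv1\pmod q$. If it does, then $[\bar P,y]$ is a nond egenerate subspace of order $f^2$, where $f$ is a power of $r$ dividing $e$. Since $y$ has no nontrivial fixed points on this subspace, $f\equiv\pm1\pmod q$. In both cases $e\ge q-1$.

We may assume that $O_q(H)=1$, since otherwise $\theta=0$. Clearly
\[ \theta\le|L:C_L(Q)|\,/\,|W:C_W(Q)|.\]

Suppose first that $Q$ does not centralize $U$. Then $Q$ induces nontrivial automorphisms of $K$, so $|K|\ge2^q$ and $|C_W(Q)|\le|W|^{1/q}$. Therefore
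\[ q^2\theta\le q^2e^{13/2}|K|^{1-e(1-1/q)}\le(e+1)^2e^{13/2}\,2^{7-6e}<1,\]
where we used $q\ge7$ and $e\ge q-1\ge6$.

Now suppose that $Q$ centralizes $U$. As $O_q(H)=1$, we have $F=F(LQ)$. So $LQ/F$ acts faithfully on the direct sum of its chief factors in $F/U$, and
\[ |L:C_L(Q)|\le e^2|L:F|\le e^{13/2}/(2.88\,q).\]
Also, $Q$ acts faithfully on $F$, so the element $y$ above can be chosen of order $q$.

The $p'$-group $P\langle y\rangle$ has an ordinary character on $W$. Each irreducible constituent $\chi$ is faithful on $Z(P)$, so it extends an irreducible character of $P$ of degree $|\bar P|^{1/2}$. The matrices representing a transversal to $Z(P)$ in $P$ form a basis of the full matrix algebra, and conjugation by $y$ permutes them up to scalars. Hence $|\chi(y^i)|^2\le|C_{\bar P}(y)|=\chi(1)^2/f^2$ for $0<i<q$. It follows that
\[ \frac{\dim C_W(y)}{\dim W}\le\frac1q+\frac{q-1}{qf}\le\frac2q,\qquad\text{whence}\qquad
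\theta\le\frac{e^{13/2}}{2.88\,q}\,|K|^{-e(1-2/q)}.\]

If $f=16$, then $q=17$, $e\ge16$ and $|K|\ge3$, and the last bound is less than $0.26$. Otherwise the congruence $f\equiv\pm1\pmod q$ and the hypothesis on $q$ leave three possibilities:
\begin{itemize}
\item $r=2$, $e\ge32$, $|K|\ge3$ and $q\ge11$;
\item $r\in\{3,5\}$, $e\ge25$, $|K|\ge4$ and $q\ge7$;
\item $r\ge7$, $e\ge13$, $|K|\ge8$ and $q\ge7$.
\end{itemize}
We have $q^2\theta\le(e+1)e^{13/2}|K|^{-e(1-2/q)}/2.88$. In each of the three ranges this expression decreases with $e$, $|K|$ and $q$. At the smallest values it is less than $2^{-5}$, $2^{-2}$ and $2^{-1}$, respectively. The proof is complete.
\end{proof}

From now on we use the following notation for a finite group $G$. We write $\pi$ for the set of Burnside primes belonging to $\rho(G)$, and $N$ for the intersection of the normal $q$-complements, $q\in\pi$. Thus $N$ is a normal Hall $\pi'$-subgroup and $G/N$ is abelian. The three smallest members of $\pi$ (all of them, if $|\pi|\le3$) will be called \emph{small}. A prime $q\in\pi$ which is not small satisfies $q\ge7$, and if $q=7$, then $2\in\pi$ and so $G$ has abelian Sylow $2$-subgroups.

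\begin{proposition}\label{module}
Let $V$ be a noncentral chief factor of $G$ of $p$-power order, let $x\in G$, and let $R\subseteq\pi$. Suppose that we are given pairwise commuting Sylow subgroups $Q_q$, $q\in R$, such that each pair $(x,Q_q)$ is rigid, each $[G,Q_q]$ is soluble, and each $Q_q$ acts nontrivially on $V$. Then there is $v\in V$ for which one of the following holds.
\begin{enumerate}[(a)]
\item Every prime in $R$ divides $|v^G|$.
\item Every prime in $R$ which is not small divides $|v^G|$, and so does some prime outside $\pi$. Moreover, $N/C_N(V)$ has a nonabelian Sylow $r$-subgroup for some $r\ne p$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $V$ is noncentral, it lies below $N$, and $p\notin\pi$. Write $V=\bigoplus_{i\in\Omega}W_i$, where $G$ permutes the subspaces $W_i$ transitively and the stabilizer of $W_i$ induces a primitive group $H_i$ on it. We allow $|\Omega|=1$.

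The group $A$ generated by $x$ and all the $Q_q$ is abelian. In every $A$-orbit on $\Omega$ choose one $\langle x\rangle$-orbit, and let $\Delta$ be the union of the chosen orbits. Put
\[ v=\sum_{i\in\Delta}w_i,\]
where the $w_i$ are independent random nonzero vectors of the $W_i$. Fix $q\in R$, and set $Q=Q_q$ and $L=[G,Q]$. We estimate the probability $\theta_q$ that some Sylow $q$-subgroup of $G$ fixes $v$.

\smallskip
\emph{Case 1: $Q$ acts nontrivially on $\Omega$.} Suppose that $Q$ stabilizes $\Delta$. Then it stabilizes each chosen $\langle x\rangle$-orbit. It acts trivially on such an orbit, because it commutes there with a cycle of length prime to $q$. As $A$ is abelian, $Q$ then acts trivially on every $A$-orbit, a contradiction. So the stabilizer of $\Delta$ contains $x$ but not $Q$. By Lemma \ref{rigid}(2) it contains no Sylow $q$-subgroup. Since it contains $C_G(v)$, we have $\theta_q=0$.

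\smallskip
In the remaining cases the normal subgroup $LQ$ stabilizes every $W_i$. Let $L_i$ be the image of $L$ in $H_i$. These groups are conjugate under $G$, and $L_i=[H_i,Q]$ because $L=[L,Q]$.

\smallskip
\emph{Case 2: $L_i=1$.} Then the image of $Q$ in $\GL(V)$ is a nontrivial normal subgroup of the image of $G$. So $C_V(Q)=0$ and $\theta_q=0$.

\smallskip
\emph{Case 3: $L_i$ is abelian and nontrivial.} Let $K_i$ be the field spanned by $L_i$. Since $L_i=[L_i,Q]$, the group $Q$ induces a nontrivial group of automorphisms of $K_i$, with fixed field $k_i$, say. The group $T_i=[K_i^*,Q]$ contains $L_i$ and has order $(|K_i|-1)/(|k_i|-1)$. If $b=\dim_{K_i}W_i$, then $C_{W_i}(Q)$ has dimension at most $b$ over $k_i$. Thus $w_i$ is fixed by $Q$ with probability at most
\[ (|k_i|^b-1)/(|K_i|^b-1)\le1/|T_i|.\]

Let $T=\prod_{i\in\Delta}T_i$, and let $L_\Delta\le T$ be the group induced by $L$ on $\bigoplus_{i\in\Delta}W_i$. If a Sylow $q$-subgroup fixes $v$, then $Q$ fixes some vector in the $L_\Delta$-orbit of $v$. Hence $\theta_q\le|L_\Delta|/|T|$. The set $\Delta$ is $x$-invariant, so $x$ acts on $T$ and on $L_\Delta=[L_\Delta,Q]$. By Lemma \ref{rigid}(1) we have $L_\Delta\cap C_T(x)=1$. Therefore $\theta_q\le1/|C_T(x)|$.

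Take $i\in\Delta$, and let $m$ be the length of its $\langle x\rangle$-orbit. Then $|C_T(x)|\ge|C_{T_i}(x^m)|$. The element $x^m$ induces on $K_i$ an automorphism of order prime to $q$, so $Q$ acts nontrivially on its fixed field $K'$. The group $[(K')^*,Q]$ lies in $C_{T_i}(x^m)$ and has order at least $2^q-1$. We conclude that $\theta_q\le1/(2^q-1)$.

\smallskip
\emph{Case 4: $L_i$ is nonabelian.} Fix $i\in\Delta$. A Sylow $q$-subgroup fixing $v$ also fixes $w_i$. If $q$ is not small, Lemma \ref{primitive} gives $\theta_q\le q^{-2}$, or $\theta_q\le0.26$ when $q=17$.

\smallskip
Discard the small primes that fall under Case 4. The sum of the $\theta_q$ over the other primes in $R$ is at most
\[ \sum_{q\text{ prime}}\frac1{2^q-1}+\sum_{q\ge7\text{ prime}}\frac1{q^2}+0.26<0.52+0.06+0.26<1.\]
So we can choose $v\ne0$ such that all these primes divide $|v^G|$. If Case 4 does not occur, we have (a).

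Suppose that it occurs for some $q$, and let $L=[G,Q_q]\le N$. By Lemma \ref{primitive}, $L_i$ has a nonabelian Sylow $r$-subgroup for some $r\ne p$, and hence so does $N/C_N(V)$. Further, $L/C_L(V)$ is a nontrivial soluble $\pi'$-group. Thus $G/C_G(V)$ has a nontrivial normal $s$-subgroup for some prime $s\notin\pi$. This subgroup fixes no nonzero vector, so $s$ divides $|v^G|$. Hence (b) holds.
\end{proof}

\section{Theorem \ref{main}}

We keep the notation $\pi$ and $N$ introduced before Proposition \ref{module}.

\begin{proof}[Proof of Theorem \ref{main}]
The Sylow subgroups for the primes in $\rho(G)\setminus\pi$ lie in $N$. Let $\beta_1$ be the set of those primes $p\in\rho(G)\setminus\pi$ whose Sylow subgroup $P$ satisfies $N_N(P)\ne C_N(P)$, and let $\beta_0$ consist of the remaining ones.

We first choose a coset of $N$. Let $p\in\beta_0$. Since $G=NN_G(P)$, $N_N(P)=C_N(P)$ and $N_G(P)\ne C_G(P)$, the subgroup $NC_G(P)$ is proper. So it lies in a normal subgroup $M_p$ of prime index $q(p)\in\pi$. An element outside $M_p$ centralizes no Sylow $p$-subgroup, and hence its class size is divisible by $p$. Put
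\[ \pi_0=\{q(p)\mid p\in\beta_0\},\qquad \pi_1=\pi\setminus\pi_0.\]

Let $q\in\pi_0$, and suppose that $q=q(p)$ for exactly $j$ primes $p$. Each of the $j$ subgroups $M_p/N$ contains at most half of the Sylow $q$-subgroup of $G/N$, and all of them contain the identity. Therefore some $q$-element of $G/N$ lies outside at least $(j+1)/2$ of them. Let $hN$ be the product of these elements over all $q\in\pi_0$. Then $hN$ is a $\pi_0$-element, and for every $x\in hN$ at least $(|\beta_0|+|\pi_0|)/2$ primes of $\beta_0$ divide $|x^G|$.

Now let $x\in hN$ be random. For $p\in\beta_1$, let $t_p$ be the probability that $p$ divides $|x^G|$. Lemma \ref{count} gives $t_p\ge1/2$, so all terms in the sum
\[ \delta=\sum_{p\in\beta_1}(2t_p-1)\]
are nonnegative. Let $R(x)$ be the set of primes $q\in\pi_1$ such that $x$ centralizes exactly one Sylow $q$-subgroup $Q_q$ and $(x,Q_q)$ is rigid. Applying Lemma \ref{descent} to each prime in $\pi_1$, we see that the mean of $2\omega(x)+|R(x)|$ is at least
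\[ (|\beta_1|+\delta)+(|\beta_0|+|\pi_0|)+|\pi_1|=|\rho(G)|+\delta.\]
Thus we can fix $x$ such that
\begin{equation}\label{mean} 2\omega(x)+|R(x)|\ge|\rho(G)|+\lceil\delta\rceil. \end{equation}
The theorem will follow once we find $g\in G$ with
\begin{equation}\label{goal} \omega(g)\ge|R(x)|-\lceil\delta\rceil. \end{equation}

For $q\in R(x)$, the subgroup $Q_q$ is the unique Sylow $q$-subgroup of $C_G(x)$. Hence these subgroups commute pairwise. Let $R$ be the set of $q\in R(x)$ for which $[G,Q_q]$ is soluble. By Lemma \ref{simple}, either $R=R(x)$, or $R=R(x)\setminus\{3\}$ and $G$ is insoluble.

By Gasch\"utz's theorem, $F(G)/\Phi(G)=V_1\times\dots\times V_n$, where the $V_j$ are abelian minimal normal subgroups of $G/\Phi(G)$. We claim that, for $q\in R$, the group $Q_q$ acts nontrivially on some $V_j$. Otherwise its normal closure in $G/\Phi(G)$ is a soluble normal subgroup centralizing the Fitting subgroup, and so $Q_q\le F(G)$. Then $Q_q$ is normal in $G$, hence central because $q$ is a Burnside prime. This contradicts $q\in\rho(G)$.

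Apply Proposition \ref{module} to each noncentral $V_j$ and to the primes $q\in R$ for which $Q_q$ acts nontrivially on $V_j$. Let $v_j$ be the resulting element, and take $v_j=1$ if $V_j$ is central. Let $g\in F(G)$ be a preimage of $v_1\cdots v_n$. Then each $|v_j^G|$ divides $|g^G|$.

Suppose first that alternative (a) holds for every noncentral $V_j$. Then $\omega(g)\ge|R|$, which gives \eqref{goal} if $R=R(x)$. If $R\ne R(x)$, then $N$ is insoluble. Let $P$ be its Sylow $2$-subgroup. If $P$ is nonabelian, then $|N_N(P):C_N(P)|\ge|P:Z(P)|\ge4$. If $P$ is abelian, this index is odd, and it is greater than $1$ by Burnside's theorem and \cite{FT}. So $2\in\beta_1$ and $t_2\ge2/3$. Hence $\delta>0$, and again \eqref{goal} holds.

Finally, suppose that (b) holds for some $V=V_j$, of characteristic $p$. The prime $3$ is small if it belongs to $\pi$. Therefore $|g^G|$ is divisible by all primes in $R(x)$ that are not small, and by a prime outside $\pi$. This shows that $\omega(g)\ge|R(x)|-2$, and it is enough to prove that $\delta>1$.

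We know that $N/C_N(V)$, and hence $N$, has a nonabelian Sylow $r$-subgroup for some $r\ne p$. By Lemma \ref{count}, $r\in\beta_1$ and $t_r\ge3/4$. Next, $N$ has no normal $p$-complement. Indeed, such a complement would centralize $V$, and then $N/C_N(V)$ would be a $p$-group. So $p\in\beta_1$. An element centralizing a Sylow $p$-subgroup centralizes $V$, and the proportion of elements of $hN$ centralizing $V$ is at most $|N:C_N(V)|^{-1}\le1/8$. Thus $t_p\ge7/8$ and $\delta\ge\frac12+\frac34>1$.

This proves \eqref{goal} in all cases. Together with \eqref{mean} it gives
\[ |\rho(G)|\le2\omega(x)+\omega(g)\le3\sigma(G).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{profinite}]
If $p$ divides $|G:Z(G)|$, then a Sylow $p$-subgroup of $G$ is noncentral, and so it is noncentral in some finite continuous quotient. Hence any finite set of such primes is contained in $\rho(\bar G)$ for a suitable finite continuous quotient $\bar G$. Since $\sigma(\bar G)\le s$, the result follows from Theorem \ref{main}.
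\end{proof}

For the reader's convenience we close with a family of groups, in the spirit of those in \cite{CD96}, which shows that the constant $3$ is best possible.

\begin{example}{\rm
Let $n\ge2$ and $m=2^{n-1}+n-1$. Choose $k$ so that $2^k$ divides none of the Vandermonde determinants formed from $n$ distinct numbers in $\{1,\dots,m\}$, and let $D=(\Z/2^k\Z)^n$. Take distinct odd primes $q_1,\dots,q_m$ and $p_\chi$, where $\chi$ runs over the $2^n-1$ characters of $D$ of order $2$. Take a further prime $\ell\equiv1\pmod{2^kq_1\cdots q_m}$, and let $\zeta\in\F_\ell^*$ have order $2^k$. Define $\psi_j(d)=\zeta^{\sum_id_ij^{i-1}}$ for $d=(d_1,\dots,d_n)\in D$, and set
\[ G=\Big(\prod_\chi C_{p_\chi}\times\prod_{j=1}^mV_j\Big)\rtimes\Big(D\times\prod_{j=1}^mC_{q_j}\Big),\qquad V_j=\F_\ell.\]
Here $D$ acts on $C_{p_\chi}$ through $\chi$ and on $V_j$ through $\psi_j$, while $C_{q_j}$ acts faithfully on $V_j$ and trivially on the other factors. Then $|\rho(G)|=3\cdot2^{n-1}+n$.

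Let $x\in G$ have component $d$ in $D$. The prime $p_\chi$ divides $|x^G|$ only if $\chi(d)\ne1$. If $\psi_j(d)\ne1$, then $x$ is conjugate to an element with trivial $V_j$-component, so $q_j$ does not divide $|x^G|$. Thus $\omega(x)\le m+2$ when $d\in2D$. When $d\notin2D$, exactly $2^{n-1}$ characters $\chi$ are nontrivial on $d$, and the choice of $k$ ensures that $\psi_j(d)=1$ for at most $n-1$ values of $j$. Hence $\sigma(G)\le2^{n-1}+n+1$, and $|\rho(G)|/\sigma(G)$ tends to $3$ as $n$ grows.}
\end{example}

\begin{thebibliography}{99}

\bibitem{camina} A. R. Camina, R. D. Camina, The influence of conjugacy class sizes on the structure of finite groups: a survey, Asian-Eur. J. Math. {\bf 4} (2011), 559--588.

\bibitem{casolo} C. Casolo, Finite groups with small conjugacy classes, Manuscripta Math. {\bf 82} (1994), 171--189.

\bibitem{CD96} C. Casolo, S. Dolfi, Conjugacy class lengths of metanilpotent groups, Rend. Sem. Mat. Univ. Padova {\bf 96} (1996), 121--130.

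\bibitem{CD07} C. Casolo, S. Dolfi, Prime divisors of irreducible character degrees and of conjugacy class sizes in finite groups, J. Group Theory {\bf 10} (2007), 571--583.

\bibitem{DL} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem{DMS} E. Detomi, M. Morigi, P. Shumyatsky, Commuting probability for the Sylow subgroups of a profinite group, arXiv preprint, September 2024.

\bibitem{FT} W. Feit, J. G. Thompson, Solvability of groups of odd order, Pacific J. Math. {\bf 13} (1963), 775--1029.

\bibitem{gorenstein} D. Gorenstein, Finite Groups, Harper and Row, New York, 1968.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., Providence, 1998.

\bibitem{huppert} B. Huppert, Character Theory of Finite Groups, de Gruyter, Berlin, 1998.

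\bibitem{MW} O. Manz, T. R. Wolf, Representations of Solvable Groups, Cambridge University Press, Cambridge, 1993.

\bibitem{moreto} A. Moret\'o, A proof of Huppert's $\rho$-$\sigma$ conjectures for nonsolvable groups, Int. Math. Res. Not. {\bf 2005}, no. 54, 3375--3383.

\bibitem{rowley} P. Rowley, Finite groups admitting a fixed-point-free automorphism group, J. Algebra {\bf 174} (1995), 724--727.

\bibitem{steinberg} R. Steinberg, Endomorphisms of linear algebraic groups, Mem. Amer. Math. Soc. {\bf 80} (1968).

\bibitem{zhang} J. Zhang, On the lengths of conjugacy classes, Comm. Algebra {\bf 26} (1998), 2395--2400.

\end{thebibliography}

\end{document}
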